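\documentclass[letterpaper, 12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\jSpec}{j\textnormal{-}\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{A Short Proof of Baidya's Cancellation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Baidya gives local conditions on modules $M$ and $N$ under which $N\oplus L\cong N\oplus M$ forces $L\cong M$. The theorem involves no projectivity hypothesis, and it contains cancellation theorems of Bass, Dress, and De~Stefani--Polstra--Yao. Its original proof adapts basic element theory to a noncommutative endomorphism ring by means of thirteen lemmas. In this paper, we prove the theorem in full with two short lemmas: an observation on semisimple rings and a Noetherian induction that treats one prime ideal at a time. Instead of shortening a list of generators for a module of homomorphisms, we pass to the submodule of those homomorphisms that annihilate a single well-chosen map. This removes the need for a semicontinuity theorem, for test points, and for row reduction.
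\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When can a module $K$ be deleted from both sides of an isomorphism $K\oplus L\cong K\oplus M$? This is the Module Cancellation Problem. One classical type of answer says that deletion is possible if $M$ is locally large in comparison with the dimension of the base ring.

The prototype is due to Bass~\cite[Theorem~9.3]{Bas}, who cancels a finitely generated projective module $K$ when $M$ has a projective direct summand of large rank. Dress~\cite[Theorem~2]{Dress} measures rank by counting copies of a finitely presented module $N$ in place of copies of the ring. De~Stefani--Polstra--Yao~\cite[Theorem~3.14]{DSPY}, revisiting a result of Stafford~\cite[Corollary~5.11]{Sta}, ask only for large free summands in the localizations of $M$, with a bound that varies from prime to prime. Baidya~\cite[Theorems~1.2 and~6.1]{Bai} unites the theorems of Bass, Dress, and De~Stefani--Polstra--Yao in the following statement, which is the subject of this paper. (See Section~\ref{sec:foundations} for the notation.)

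\begin{theorem}[Main Theorem, due to Baidya, cf.~Theorem~\ref{theorem:main-later}]\label{theorem:main}
Let $R$ be a commutative ring, $S$ an $R$-algebra, and $M$ and $N$ right $S$-modules. Put $E:=\End_S(N)$ and $X:=\jSpec(R)\cap\Supp_R(N)$. Suppose that three conditions hold:
\begin{enumerate}
\item The space $X$ is Noetherian.
\item $N$ is finitely presented over $S$, and $E$ is finitely generated as an $R$-module.
\item Some finitely generated left $E$-submodule $F$ of $\Hom_S(M,N)$ has the property that $F_\p^{\oplus(1+\dim_X(\p))}$ contains a split surjection $M_\p\to N_\p^{\oplus(1+\dim_X(\p))}$ for each $\p\in X$.
\end{enumerate}
If $K$ is a direct summand of $N^{\oplus n}$ for some positive integer $n$, then every right $S$-module $L$ with $K\oplus L\cong K\oplus M$ is isomorphic to $M$.
\end{theorem}

Three earlier methods bear on our proof.

The first is the basic element theory of Eisenbud--Evans~\cite{EE}, in which a list of generators is shortened one member at a time while a rank inequality is maintained at every prime. A semicontinuity argument reduces each shortening to finitely many test points, which must then be accommodated simultaneously. De~Stefani--Polstra--Yao~\cite[Section~3]{DSPY} follow this plan when $N=S=R$. Baidya follows it in general, and we know of no other proof of Theorem~\ref{theorem:main}. That proof takes thirteen lemmas~\cite[Sections~3--5]{Bai}, including several forms of row reduction over the noncommutative rings $E_\p$ and three results adapted from~\cite{Bai1}.

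The second method uses the stable rank of $E$, as in Evans~\cite[Theorem~2]{Eva} and Warfield~\cite[Theorems~1.2 and~1.6]{War}. Together with Bass's Stable Range Theorem~\cite[Theorem~11.1]{Bas}, it gives cancellation when sufficiently many copies of $N$ split off from $M$ globally. Condition~(3), however, supplies such copies only locally.

The third method belongs to constructive algebra. For matrices over a commutative ring, Coquand, Lombardi, and Quitt\'e produce a unimodular column by working first modulo a minor and then correcting the answer by multiples of that minor; see~\cite{CLQ} and~\cite[Chapter~XIV, Section~5]{LQ}.

Our proof avoids the first method and borrows an idea from each of the others. The task, as in Bass, is to take a split surjection $(e,f)\colon N\oplus M\to N$ and find a split surjection in the coset $f+eF$. We choose one generic point $\p$ and one element $s\notin\p$ such that the splitting given at $\p$ is defined over $R_s$. The space then falls into three pieces:
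\begin{itemize}
\item Where $s$ vanishes, Noetherian induction makes $f$ split. All later corrections are multiples of $s$, as in Coquand--Lombardi--Quitt\'e.
\item Near $\p$, one correction makes $fg$ right-invertible for a suitable map $g\colon N_s\to M_s$.
\item On the rest, Noetherian induction applies again, this time with corrections $h$ satisfying $hg=0$. The constraint costs one copy of $N$, but the dimension has also dropped by one. This exchange is modeled on the usual proof of the Stable Range Theorem.
\end{itemize}
The argument quotes no theorem on cancellation, stable rank, or basic elements. Its prerequisites are localization, Nakayama's Lemma, and the elementary theory of semisimple rings.

Section~\ref{sec:foundations} fixes notation. Section~\ref{sec:one-prime} contains the computation that we need at a single prime, and Section~\ref{sec:main-lemma} carries out the induction just described. Section~\ref{sec:main-theorem} deduces the main theorem and its specialization to commutative Noetherian rings.

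%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Foundations}\label{sec:foundations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we set up our notation and record a few routine facts, each with its justification.

\subsection*{General conventions}

Rings are associative with identity, and modules are unital. From now on, $R$, $S$, $M$, $N$, $E$, and $X$ are as in Theorem~\ref{theorem:main}, and Conditions~(1) and~(2) of that theorem are in force. A subscript $\p\in\Spec(R)$ or $s\in R$ indicates localization of an $R$-module, and an element keeps its name when we map it to a localization. We write $V(s)$ for the set of primes of $R$ containing $s$ and $D(s)$ for its complement.

\subsection*{Modules}

Put $H:=\Hom_S(M,N)$ and $G:=\Hom_S(N,M)$. Composition makes $H$ a left $E$-module and $G$ a right $E$-module, and it gives a pairing $H\times G\to E$. These products are $R$-bilinear, so they pass to localizations. Because $N$ is finitely presented, we have $E_\p=\End_{S_\p}(N_\p)$ and $G_\p=\Hom_{S_\p}(N_\p,M_\p)$. In particular, the support $\Supp_R(N):=\{\p:N_\p\neq0\}$ consists of the primes $\p$ with $E_\p\neq 0$, that is, the primes containing $\Ann_R(1_E)$.

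We say that $f\in H$ \textit{splits at $\p$} if $fG_\p=E_\p$ and that $f$ \textit{splits on} a set of primes if it splits at each of them. Two facts will be useful.
\begin{itemize}
\item[(A)] \textit{If $f$ splits at $\p$, then so does every $f'\in f+\p H$.} Indeed, $f'G_\p+\p E_\p=E_\p$, and Nakayama's Lemma applies.
\item[(B)] \textit{For $u\in E_s$, the set of $\q\in D(s)$ with $uE_\q=E_\q$ is open.} Indeed, an equation $uv=1$ in $E_\q$ already holds after one element outside $\q$ is inverted.
\end{itemize}

\subsection*{Topology}

The space $\jSpec(R)$ consists of those primes of $R$ that can be written as intersections of maximal ideals, with the Zariski topology. For $Y\subseteq X$, we denote by $\overline{Y}$ the closure of $Y$ in $X$, and we call $Y$ \textit{locally closed} if it is open in $\overline{Y}$. Open subsets and closed subsets of a locally closed set are locally closed. The number $\dim_X(\p)$ is the Krull dimension of $\overline{\{\p\}}$; thus $1+\dim_X(\q)\leqslant\dim_X(\p)$ whenever $\p\subsetneq\q$ in $X$.

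Each irreducible closed subset of $X$ has a generic point, namely the intersection of its members: this ideal is prime by irreducibility, is an intersection of maximal ideals, and contains $\Ann_R(1_E)$. A third fact follows.
\begin{itemize}
\item[(C)] \textit{If $Y\subseteq X$ is nonempty and locally closed, then there are $\p\in Y$ and $r\in R\setminus\p$ such that every member of $Y\cap D(r)$ contains $\p$.} Indeed, let $\p$ be the generic point of one of the finitely many irreducible components of $\overline{Y}$, and let $D(r)$ be a neighborhood of $\p$ that misses the other components. The set $Y$ is open and dense in $\overline{Y}$, so it meets the chosen component and therefore contains $\p$.
\end{itemize}

\subsection*{The $\delta$ operator}

Let $F$ be any left $E$-submodule of $H$. Following~\cite{Bai}, we write $\delta(F_\p)$ for the supremum of the integers $m\geqslant0$ such that some $m$ elements of $F_\p$ define a split surjection $M_\p\to N_\p^{\oplus m}$. Writing a section in components, we see that $\delta(F_\p)\geqslant m$ if and only if there are $f_1,\ldots,f_m\in F_\p$ and $g_1,\ldots,g_m\in G_\p$ for which $(f_ig_j)$ is the identity matrix over $E_\p$. We may take each $f_i$ in $F$ by moving its denominator to $g_i$.

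%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case of a single prime ideal}\label{sec:one-prime}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our first lemma is a form of Bass's observation that semilocal rings have stable rank~1~\cite[Lemma~6.4]{Bas}, arranged so that the correcting element has no denominator. It is not new: relatives appear in Swan~\cite[Lemma~4]{Swa}, Eisenbud--Evans~\cite[Lemma~6]{EE}, Warfield~\cite[Lemma~3.1]{War}, and Baidya~\cite[Lemma~4.1]{Bai}. We give a direct proof.

\begin{lemma}\label{lemma:local}
Let $\p\in X$ and $a,c\in E_\p$. Then there is $t\in E$ such that $u:=a+(1-ac)t$ satisfies $uE_\p=E_\p$.
\end{lemma}

\begin{proof}
It is enough to make $u$ right-invertible in $A:=E_\p/\Jac(E_\p)$, where $\Jac$ denotes the Jacobson radical. By Nakayama's Lemma, $\p$ annihilates every simple $E_\p$-module. Hence $A$ is a finite-dimensional algebra over $R_\p/\p R_\p$ with zero radical, and so $A$ is semisimple.

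Identify $A$ with the endomorphism ring of the right module $A_A$, and choose right ideals $B$ and $C$ with
\[
A=\ker(a)\oplus B=C\oplus aA.
\]
Since $B\cong aA$, a count of simple summands gives $\ker(a)\cong C$. So there is $t\in A$ with $tB=0$ and $t\ker(a)=C$. Both equations survive multiplication of $t$ by an element of $R\setminus\p$, so we may assume that $t$ comes from $E$. Now
\[
uA=uB+u\ker(a)=aA+(1-ac)C=aA+C=A.\qedhere
\]
\end{proof}

In the next section, we pass from one prime to all of $X$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Our main lemma}\label{sec:main-lemma}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The main theorem needs only the case $Y=X$ of the following statement. The induction, however, depends on our allowing $Y$ to be locally closed and $F$ to be arbitrary, finitely generated or not. Note that the strict inequality in the hypothesis forces $\dim_X(\p)$ to be finite.

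\begin{lemma}[Main Lemma]\label{lemma:main}
Let $Y$ be a locally closed subset of $X$, and let $F$ be a left $E$-submodule of $H$ with $\dim_X(\p)<\delta(F_\p)$ for every $\p\in Y$. If $e\in E$ and $f\in H$ satisfy $eE+fG=E$, then some member of $f+eF$ splits on $Y$.
\end{lemma}

\begin{proof}
We use Noetherian induction on $\overline{Y}$, treating all $F$ and $f$ at once. Replacing $f$ by a member of $f+eF$ changes neither that coset nor the right ideal $eE+fG$, so such replacements are always allowed.

We may assume that $Y$ is nonempty. Take $\p$ and $r$ as in~(C), and put $d:=\dim_X(\p)$. By hypothesis, there are $f_0,\ldots,f_d\in F$ and $g_0,\ldots,g_d\in G_\p$ such that $(f_ig_j)$ is the identity matrix. Choose a multiple $s\notin\p$ of $r$ such that the $g_j$ are defined in $G_s$ and $(f_ig_j)$ is already the identity matrix over $E_s$. Replacing $f_i$ by $sf_i$ and $g_i$ by $g_i/s$, we arrange that each $f_i$ lies in $sF$. Every member of $U:=Y\cap D(s)$ contains $\p$.

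\smallskip
\textit{Step 1: The primes containing $s$.} The closure of $Y\cap V(s)$ omits $\p$, so it is a proper subset of $\overline{Y}$. By induction, we may assume that $f$ splits on $Y\cap V(s)$.

\smallskip
\textit{Step 2: The primes near $\p$.} Write $ex+fy=1$ with $x\in E$ and $y\in G$, and put $a:=fg_0$ and $c:=f_0y$. By Lemma~\ref{lemma:local}, there is $t\in E$ such that the element $u:=a+(1-ac)t$ of $E_s$ satisfies $uE_\p=E_\p$. Define
\[
f':=f+extf_0\in f+e(sF)
\qquad\text{and}\qquad
g:=g_0+(y-g_0c)t\in G_s.
\]
Then, in $E_s$, we have $f_0g=1+(c-c)t=1$ and, consequently,
\[
f'g=a+(fy-ac)t+ext=u.
\]

\smallskip
\textit{Step 3: The remaining primes.} Put
\[
Z:=\{\q\in U:uE_\q\neq E_\q\}
\qquad\text{and}\qquad
F':=\{h\in sF:hg=0\text{ in }E_s\}.
\]
By~(B), the set $Z$ is closed in $U$, and $\p\in U\setminus Z$. Thus $Z$ is locally closed, $\overline{Z}$ is a proper subset of $\overline{Y}$, and every member of $Z$ strictly contains $\p$.

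The set $F'$ is a left $E$-submodule of $F$, and $F'_s=\{h\in F_s:hg=0\}$ because localization is exact. Since $f_0g=1$, the elements
\[
h_i:=f_i-(f_ig)f_0\qquad(1\leqslant i\leqslant d)
\]
belong to $F'_s$. Since $f_0g_j=0$ for $j\geqslant1$, the matrix $(h_ig_j)_{1\leqslant i,j\leqslant d}$ is the identity. Therefore
\[
\dim_X(\q)<d\leqslant\delta(F'_\q)\qquad\text{for every }\q\in Z.
\]
By induction, some $f''\in f'+eF'$ splits on $Z$.

\smallskip
The map $f''$ also splits on $U\setminus Z$, since $f''g=f'g=u$. Finally, $f''\in f+e(sF)\subseteq f+sH$, so $f''$ splits on $Y\cap V(s)$ by Step~1 and~(A). Hence $f''$ is a member of $f+eF$ that splits on $Y$.
\end{proof}

All that remains is to convert a split surjection into an isomorphism.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main theorem and a corollary}\label{sec:main-theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

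We now restate Theorem~\ref{theorem:main} in terms of $\delta$ and prove it. The use of elementary automorphisms in the proof is the standard one, going back to Bass~\cite[Section~9]{Bas} and appearing also in~\cite[Theorem~6.1]{Bai}.

\begin{theorem}[Main Theorem, cf.~Theorem~\ref{theorem:main}]\label{theorem:main-later}
Let $R$ be a commutative ring, $S$ an $R$-algebra, and $M$ and $N$ right $S$-modules. Put $E:=\End_S(N)$ and $X:=\jSpec(R)\cap\Supp_R(N)$. Suppose that three conditions hold:
\begin{enumerate}
\item The space $X$ is Noetherian.
\item $N$ is finitely presented over $S$, and $E$ is finitely generated as an $R$-module.
\item Some finitely generated left $E$-submodule $F$ of $\Hom_S(M,N)$ satisfies $\delta(F_\p)\geqslant1+\dim_X(\p)$ for each $\p\in X$.
\end{enumerate}
If $K$ is a direct summand of $N^{\oplus n}$ for some positive integer $n$, then every right $S$-module $L$ with $K\oplus L\cong K\oplus M$ is isomorphic to $M$.
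\end{theorem}

\begin{proof}
Let $\p\in X$. If $\delta(F_\p)\geqslant m$, with $g_1,\ldots,g_m$ as in Section~\ref{sec:foundations}, then $h\mapsto(hg_1,\ldots,hg_m)$ maps $F_\p$ onto $E_\p^{\oplus m}$. Since $E_\p/\p E_\p\neq0$, the integer $m$ is at most the dimension of the finite-dimensional vector space $F_\p/\p F_\p$. So $\delta(F_\p)$ is finite, and Condition~(3) gives $\dim_X(\p)<\delta(F_\p)$.

Suppose first that $K=N$. Then there is a split surjection $(e,f)\colon N\oplus M\to N$ with kernel isomorphic to $L$, and the existence of a section means that $eE+fG=E$. By Lemma~\ref{lemma:main}, there is $h\in F$ such that $f':=f+eh$ splits on $X$. A maximal ideal $\m$ outside $X$ has $E_\m=0$, so the $R$-module $E/f'G$ vanishes at every maximal ideal. Thus $f'G=E$, and we can choose $g\in G$ with $f'g=1-e$. Now
\[
\begin{pmatrix} e & f \end{pmatrix}
\begin{pmatrix} 1_N & h\\ 0 & 1_M \end{pmatrix}
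\begin{pmatrix} 1_N & 0\\ g & 1_M \end{pmatrix}
=\begin{pmatrix} 1_N & f' \end{pmatrix}.
\]
The square matrices are automorphisms of $N\oplus M$, so
\[
L\cong\ker(e,f)\cong\ker(1_N,f')=\{(-f'(z),z):z\in M\}\cong M.
\]

For general $K$, add a complement of $K$ in $N^{\oplus n}$ to both sides to obtain $N^{\oplus n}\oplus L\cong N^{\oplus n}\oplus M$. Each module $N^{\oplus k}\oplus M$ inherits Condition~(3) from $M$: compose the members of $F$ with the projection onto $M$. The case $K=N$ therefore removes the $n$ copies of $N$ one after another.
\end{proof}

The commutative Noetherian case is now immediate.

\begin{corollary}[{Baidya~\cite[Theorem~1.1]{Bai}}]\label{corollary:Noetherian}
Let $S$ be a commutative Noetherian ring, let $K$ and $M$ be finitely generated $S$-modules, and put $X:=\jSpec(S)\cap\Supp_S(K)$. Suppose that $M_\p$ has a direct summand isomorphic to $K_\p^{\oplus(1+\dim_X(\p))}$ for each $\p\in X$. Then every $S$-module $L$ with $K\oplus L\cong K\oplus M$ is isomorphic to $M$.
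\end{corollary}

\begin{proof}
Apply Theorem~\ref{theorem:main-later} with $R:=S$, $N:=K$, and $F:=\Hom_S(M,K)$. The modules $E$ and $F$ are finitely generated over $S$, and $F_\p=\Hom_{S_\p}(M_\p,K_\p)$ because $M$ is finitely presented.
\end{proof}

We close by noting how little of the finiteness in the main theorem our proof uses.

\begin{remark}\label{remark:finiteness}
Suppose that $\dim_X(\p)$ is known to be finite for each $\p\in X$. Then the first paragraph of the proof of Theorem~\ref{theorem:main-later} is unnecessary, so $F$ need not be finitely generated. In this situation, the finite generation of $E$ over $R$ enters only in~(A) and in Lemma~\ref{lemma:local}, and it can be replaced by two assumptions for each $\p\in X$:
\begin{itemize}
\item $\p E_\p\subseteq\Jac(E_\p)$;
\item $A:=E_\p/\Jac(E_\p)$ is \textit{unit-regular}, meaning that each $a\in A$ satisfies $a=ava$ for some unit $v$ of $A$.
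\end{itemize}
The first assumption yields~(A). Under the second, the right ideals $B:=vaA$ and $C:=v^{-1}\ker(a)$ satisfy $A=\ker(a)\oplus B=C\oplus aA$ and $\ker(a)\cong C$, which is all that the proof of Lemma~\ref{lemma:local} requires. This bears out, in one form, Baidya's suggestion~\cite[Section~4]{Bai} that unit-regularity might serve to relax Condition~(2).
\end{remark}

\end{document}
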